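\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ms}{\mathsf}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ind}{\operatorname{Ind}}
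\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\red}{\mathrm{red}}

\numberwithin{equation}{section}

\title[Super Lie groups with odd parameters]
{Harish-Chandra pairs for super Lie groups with odd parameters over a complete field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that super Lie groups over an arbitrary analytic super-space $S$ are categorically equivalent to Harish-Chandra pairs over $S$, for a complete ground field of any characteristic. When $S$ is a point and the characteristic is not $2$, this is the first main theorem of Hoshi, Masuoka and Takahashi. A super Lie group with odd parameters need not have an even part, and we characterize the underlying Lie groups for which it always does. We also obtain Lie's second and third theorems over any real or complex super-manifold, and a criterion for lifting trivializations of $G\to G/H$.
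\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The problem and the main result}
In response to a question of Varadarajan, Hoshi, Masuoka and Takahashi \cite{HMT} developed the theory of super Lie groups over a field $\Bbbk$ of characteristic $\ne 2$ which is complete for a non-trivial absolute value. Their first main theorem \cite[Theorem 6.3]{HMT} is a category equivalence. It identifies a super Lie group $G$ with its Harish-Chandra pair, made of the Lie group $G_{\red}$ and the Lie super-algebra $\Lie(G)$ on which $G_{\red}$ acts.

The super-groups met in geometry often depend on parameters, some of them odd. Stabilizers of odd points are an example \cite{AHW}. We therefore consider super Lie groups \emph{over a base} $S$, that is, group objects among the super-manifolds over $S$. Our main result, Theorem \ref{thm:main}, is a category equivalence
\[ \ms{SLG}_S\approx \ms{HCP}_S \]
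between these groups and Harish-Chandra pairs over $S$. It holds for every analytic super-space $S$, which may be singular, non-reduced or non-projected, and in every characteristic, including $2$. The theorem of \cite{HMT} is the case where $S$ is a point and $\operatorname{char}\Bbbk\ne2$.

\subsection{Harish-Chandra pairs over a base}
The notion of a pair has to change. With a single odd parameter, $G_{\red}$ and $\Lie(G)$ no longer determine $G$, and $G_{\red}$ need not lift to a subgroup of $G$; see Example \ref{ex:heis}. We replace $G_{\red}$ by the group $G^{\natural}$ of points with values in the parameters.

Suppose for instance that $S=\Spec A$, where $A$ is a Grassmann algebra with maximal ideal $\m$. Then $G^{\natural}$ is the ordinary Lie group $G(A)$. Theorem \ref{thm:flat} shows that a super Lie group over $S$ amounts to the following data, subject to three natural compatibilities:
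\begin{itemize}
\item a Lie super-algebra $\g$ which is free of finite rank over $A$;
\item an ordinary Lie group $E$ with $\Lie(E)=\g_0$, acting $A$-linearly on $\g$;
\item an embedding $N_{\g}\to E$, where $N_{\g}$ is an explicit Lie group with Lie algebra $(\m\g)_0$, built from $\g$ alone.
\end{itemize}
That theorem gives the same description, with $E$ a family of ordinary Lie groups, over every projected super-manifold, and hence locally over every super-manifold. Over a general super-space $E$ is a sheaf of groups on purely even spaces, and we do not claim that it is representable.

\subsection{Consequences}
Theorem \ref{thm:even} says exactly when the classical form of the pairs survives. Let $F$ be a Lie group. Every super Lie group with nilpotent parameters and underlying group $F$ contains $F$ if and only if every extension of $F$ by a finite-dimensional module splits. For simply connected real or complex $F$, and for compact $\ell$-adic $F$, this means that the radical of $\Lie(F)$ has dimension at most $1$ (Corollary \ref{cor:radical}).

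Theorem \ref{thm:Lie} extends the integration theorem of Douady and Lazard \cite{DL} to families of Lie super-algebras over any real or complex super-manifold.

The second main theorem \cite[Theorem 7.3]{HMT} lifts every local trivialization of $G_{\red}\to G_{\red}/H_{\red}$ to one of $G\to G/H$. Theorem \ref{thm:lift} extends this to a base $S$. Over $\mathbb{C}$ a condition is then needed, by Example \ref{ex:elliptic}.

\subsection{Earlier work and the method}
The equivalence goes back to Kostant \cite{Kos} and Koszul \cite{Kz}. For the analytic case over $\mathbb{R}$ and $\mathbb{C}$ see \cite{V,CF,G2}, and for a recent use see \cite{M26}. Algebraic versions were proved over fields in \cite{M12,MZ}, and over commutative rings in \cite{G1,MS}; the squaring of odd elements that is needed when $2$ is not invertible appears in the last two articles. In all these works the base is purely even. Over a real or complex Grassmann algebra, the idea of viewing a super Lie group as an ordinary Lie group with Lie algebra $\g_0$ is familiar from Rogers \cite{R}; see also \cite{CoF}. Alldridge, Hilgert and Wurzbacher \cite{AHW} treat groups and their orbits over a super base, for $\Bbbk=\mathbb{R},\mathbb{C}$. We know of no earlier equivalence of Harish-Chandra type over a general super base.

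We construct $G$ as a quotient of the semi-direct product of $E$ with an infinitesimal super-group $\Gamma_{\g}$. Constructions of this kind occur in \cite{KS,G1,G2,MZ,M25}. In characteristic $p>0$ we take for $\Gamma_{\g}$ the group of height one attached to $\g$, as in \cite[II, \S7]{DG}. This suffices, because the ideal generated by the odd functions is killed by $p$-th powers. The point to be proved is that the quotient is a super-manifold over $S$, although $E$ is neither a subgroup of it nor of the right dimension. From \cite{HMT} we use only two foundational facts on super-manifolds.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Bbbk$ is a complete field of characteristic $p\ge0$. Super-algebras of functions are super-commutative, and their odd elements have square zero. The subscripts $0,1$ denote parity components.

\subsection{Super-spaces}
Let $\Bbbk^{m|n}$ be $\Bbbk^m$ with its sheaf of analytic functions \cite{S} tensored with an exterior algebra on $n$ generators. An (\emph{analytic}) \emph{super-space} is a super-ringed space $T=(|T|,\cO_T)$ over $\Bbbk$ which is locally isomorphic to the closed subspace $Z(\fa)$ cut out of an open part of some $\Bbbk^{m|n}$ by a sheaf $\fa$ of super-ideals. We impose no separation or countability condition. A \emph{space} is a purely even super-space. An \emph{embedding} is an isomorphism onto a closed subspace of an open subspace.

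A \emph{super-manifold over} $S$ is a morphism $X\to S$ which is locally isomorphic, over $S$, to an open subspace of some $S\times\Bbbk^{m|n}$. A \emph{super Lie group over} $S$ is a group object among these; such groups form the category $\ms{SLG}_S$. We drop the word ``super'' when everything is purely even. We use two basic facts.
\begin{itemize}
\item[(F1)] A morphism $T\to\Bbbk^{m|n}$ is the same as a tuple of $m$ even and $n$ odd functions on $T$. Consequently fiber products exist.
\item[(F2)] A morphism of super-manifolds over $S$ is a local isomorphism at every point where its tangent map along the fibers is bijective.
\end{itemize}
For super-manifolds over a point these are proved in \cite[Theorem 4.5 and the proof of Proposition 4.6]{HMT}, by arguments which apply unchanged when $p=2$. The general case follows on extending the functions involved, locally, to an ambient $\Bbbk^{a|b}$. The uniqueness in (F1) follows from Krull's intersection theorem.

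We identify a super-space over $S$ with its functor of points. Sheaves are taken for open coverings. A sheaf covered by representable open subsheaves is representable.

For a super-space $T$, the ringed space $T^+=(|T|,(\cO_T)_0)$ is a space, since the even part of an exterior algebra is a finite-dimensional local algebra. Every morphism from $T$ to a space factors uniquely through $T\to T^+$.

\subsection{Infinitesimal functions}
Let $\n_T\subset\cO_T$ consist of the locally nilpotent sections if $p=0$, and of the sections with zero $p$-th power if $p>0$. It is a super-ideal, and it contains the ideal $J_T$ generated by the odd sections. For a super-ideal $\fa$, let $\fa^{m|n}$ be the set of tuples of $m$ even and $n$ odd global sections of $\fa$.

\begin{lemma}\label{lem:formal}
Let $P$ be a tuple of $m$ even and $n$ odd formal power series over $\cO_T(T)$, in $m$ even and $n$ odd variables, with zero constant term and invertible linear part. For every super-ideal $\fa\subset\n_T$, the map $t\mapsto P(t)$ is a bijection of $\fa^{m|n}$.
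\end{lemma}
\begin{proof}
The entries of $t$ generate a locally nilpotent ideal, so substitution makes sense. The formal inverse of $P$ gives the inverse map.
\end{proof}

\subsection{Frames}
We must say which functions on $S$ are regarded as ordinary parameters.

\begin{definition}\label{def:frame}
A \emph{frame} of $S$ consists of a super-ideal $I$ with $J_S\subset I\subset\n_S$ and a morphism $S\to B$ to a space, such that $S_\circ:=Z(I)\to B$ is a closed embedding which is bijective on points. The frame is \emph{flat} if $S_\circ\to B$ is an isomorphism and $\cO_S$ is locally free of finite rank over $\cO_B$.
\end{definition}

\begin{example}\label{ex:frames}
(1) Every $S$ has the \emph{canonical frame} $I=J_S$, $B=S^+$.

(2) If $S$ is a super-manifold with a retraction $S\to B=S_{\red}$, then $I=J_S$ gives a flat frame, because all $I^r/I^{r+1}$ are locally free over $\cO_B$.

(3) Let $A$ be a \emph{Weil super-algebra}, that is, a finite-dimensional local super-algebra with residue field $\Bbbk$. Let $\m$ be its maximal ideal. Then $I=\m$ and $B=\Spec\Bbbk$ give a flat frame of $\Spec A$ if $p=0$, or if $p$-th powers kill $\m$. This includes Grassmann algebras in every characteristic.
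\end{example}

Fix a frame. For a super-space $T$ over $S$ put $T_\circ=Z(I\cO_T+J_T)$. For a space $Y$ over $B$ put
\[ Y_S=Y\times_BS,\qquad Y_\circ=(Y_S)_\circ=Y\times_BS_\circ. \]
Then $Y_\circ$ is a closed subspace of both $Y$ and $Y_S$, and all three have the same points. A sheaf $X$ on super-spaces over $S$ gives a sheaf on spaces over $B$,
\[ X^{\natural}(Y)=X(Y_S). \]
For $T$ over $S$ there is a canonical morphism $T\to (T^+)_S$, which maps $T_\circ$ to $(T^+)_\circ$. We write pull-back along it as
\[ X^{\natural}(T^+)\to X(T),\qquad x\mapsto\overline{x}. \]

\begin{lemma}\label{lem:weil}
If the frame is flat and $X$ is a super-manifold over $S$, then $X^{\natural}$ is a manifold over $B$. The same holds for $\Spec A\to\Spec\Bbbk$, with $A$ any Weil super-algebra.
\end{lemma}
\begin{proof}
In both cases $\cO_S$ is locally the quotient of a polynomial super-algebra over $\cO_B$ by an ideal containing all monomials of high degree. Hence $\cO_{Y_S}=\cO_Y\otimes_{\cO_B}\cO_S$. By (F1), $(S\times\Bbbk^{m|n})^{\natural}$ is the total space of the vector bundle $(\cO_S)_0^m\oplus(\cO_S)_1^n$ over $B$. Since $|Y_S|=|Y|$, the functor $X\mapsto X^{\natural}$ takes open coverings to open coverings.
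\end{proof}

\section{Lie super-algebras and infinitesimal super-groups}\label{sec:inf}

\subsection{The envelope}

\begin{definition}\label{def:Lie}
A \emph{Lie super-algebra over} $S$ is a locally free $\cO_S$-super-module $\g$ of finite rank, with an even $\cO_S$-bilinear bracket, as follows.
\begin{itemize}
\item If $p\ne2$, the bracket is super-skew, satisfies the super Jacobi identity, and $[v,[v,v]]=0$ for odd $v$.
\item If $p>2$, then in addition $\g_0$ is a restricted Lie algebra over $(\cO_S)_0$, with $\ad(x^{[p]})=(\ad x)^p$ on all of $\g$, and $(\theta v)^{[p]}=0$ for odd $\theta\in\cO_S$ and odd $v\in\g$.
\item If $p=2$, then $\g$ is a restricted Lie algebra over the commutative ring $\cO_S$, and $x^{[2]}$ is even for every homogeneous $x$.
\end{itemize}
Morphisms preserve all the operations.
\end{definition}

Let $\U(\g)$ be the associative $\cO_S$-super-algebra generated by $\g$, subject to $xy-(-1)^{|x||y|}yx=[x,y]$, and to $x^p=x^{[p]}$ whenever $x^{[p]}$ is defined. It is a Hopf super-algebra in which $\g$ is primitive. A \emph{basis} of $\g$ will mean a local basis $b_1,\dots,b_{m+n}$, with $b_i$ even for $i\le m$ and odd for $i>m$.

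\begin{lemma}\label{lem:PBW}
The monomials $b^{\alpha}=b_1^{\alpha_1}\cdots b_{m+n}^{\alpha_{m+n}}$, where $\alpha_i\le1$ for $i>m$, and all $\alpha_i<p$ if $p>0$, form an $\cO_S$-basis of $\U(\g)$.
\end{lemma}
\begin{proof}
We check that the usual proof allows odd scalars. Work over a stalk $A$ of $\cO_S$, and first omit the relations $x^p=x^{[p]}$.

If $p=2$, all ordered monomials form a basis, by the ordinary PBW theorem. If $p\ne2$, apply the Diamond Lemma \cite[Theorem 1.2]{B} over $\Bbbk$. As letters take a well-ordered homogeneous basis of the maximal ideal of $A$, followed by the $b_i$. Order words by their number of $b$'s, then by length, then lexicographically. The rules multiply two scalar letters, move a scalar to the left of a $b_i$ with the sign rule, and replace
\[ b_jb_i\ \text{by}\ (-1)^{|b_i||b_j|}b_ib_j+[b_j,b_i]\ \ (j>i),\qquad b_i^2\ \text{by}\ \tfrac12[b_i,b_i]\ \ (i>m). \]
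Overlaps containing a scalar are resolvable, since $A$ is associative and the rules preserve parity. The overlap $b_i^3$ is resolved by $[b_i,[b_i,b_i]]=0$, and every other overlap $b_kb_jb_i$ by the Jacobi identity. So the ordered monomials with $\alpha_i\le1$ for $i>m$ form a basis.

Now let $p>0$. Put $z_i=b_i^p-b_i^{[p]}$ for $i\le m$, or for all $i$ if $p=2$. These elements are central. They generate the omitted relations, because $x\mapsto x^p-x^{[p]}$ is additive, is $p$-semilinear and kills each $\theta v$. By triangularity, the products $z^{\beta}b^{\alpha}$ with $\alpha$ as in the statement form a basis. The lemma follows.
\end{proof}

Let $T$ be a super-space over $S$. By the lemma and the binomial formula for $\Delta(b^{\alpha})$, the primitives of $\cO_T\otimes\U(\g)$ are exactly $\g_T:=\cO_T\otimes\g$. So $\g_T$ is a Lie super-algebra over $T$, and $\U(\g_T)=\cO_T\otimes\U(\g)$.

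\subsection{The super-group $\Gamma_{\g}$}
Let $\Gamma_{\g}(T)$ be the group of even group-like sections of $\U(\g_T)$. This defines a sheaf of groups $\Gamma_{\g}$ on super-spaces over $S$. Given a basis, put
\[ w(t)=\exp(t_1b_1)\cdots\exp(t_{m+n}b_{m+n}),\qquad t\in\n_T^{m|n}, \]
where $\exp$ stops at degree $p-1$ if $p>0$. We write $w(h,\xi)$ to separate the even and the odd entries.

\begin{lemma}\label{lem:Gamma}
\begin{itemize}
\item[(1)] The map $w:\n_T^{m|n}\to\Gamma_{\g}(T)$ is bijective. In these coordinates the product is given by power series $t+t'+(\text{higher terms})$ over $\cO_S$.
\item[(2)] The functor $\g\mapsto\Gamma_{\g}$ is fully faithful.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Each factor of $w(t)$ is group-like, and the coefficient of $b_i$ in $w(t)$ is $t_i$. Conversely, let $u=\sum u_{\alpha}b^{\alpha}$ be group-like, and let $t_i$ be its coefficient of $b_i$. Compare the coefficients of $b_i\otimes b^{\alpha}$ in $\Delta(u)=u\otimes u$. This determines all $u_\alpha$ recursively from $t$, and shows that $b_i^r$ has coefficient $t_i^r/r!$. It gives $t_i^p=0$ if $p>0$. If $p=0$, then $t_i$ is locally nilpotent because the sum is locally finite. Thus $u=w(t)$. The last assertion follows by reading off the coefficients of the $b_i$ in $w(t)w(t')$.

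(2) We may work locally on $S$. Let $\phi:\Gamma_{\h}\to\Gamma_{\g}$ be a homomorphism. Consider the generic element $w(t)$ of $\Gamma_{\h}$ over $S\times\Spec\Bbbk[t]/(t_1^{\nu},\dots,t_m^{\nu})$, where $\nu=p$ if $p>0$, and $\nu$ is arbitrarily large otherwise. Its coefficients in $t$ are the elements $\pm b^{\alpha}/\alpha!$. Hence there is a unique even linear map $\widetilde\phi:\U(\h)\to\U(\g)$ with $\widetilde\phi(w(t))=\phi(w(t))$. By specialization, $\widetilde\phi$ agrees with $\phi$ on all points of $\Gamma_{\h}$. So $\widetilde\phi(w(t))$ is group-like, and $\widetilde\phi(w(t)w(t'))=\widetilde\phi(w(t))\widetilde\phi(w(t'))$. Comparing coefficients, we see that $\widetilde\phi$ is a map of super-bialgebras. Its restriction to the primitives is the unique morphism $\h\to\g$ inducing $\phi$.
\end{proof}

\section{Super Lie groups over a base}\label{sec:groups}

\subsection{Infinitesimal points}
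Let $G\in\ms{SLG}_S$. The left-invariant $\cO_S$-linear super-derivations of $\cO_G$ form a Lie super-algebra $\Lie(G)$ over $S$, whose operations are the super-commutator and the $p$-th power. As a module it is the relative tangent sheaf along the unit section. It is functorial in $G$ and commutes with base change. Conjugation gives the adjoint action $\Ad$ of $G(T)$ on $\Lie(G)_T$.

\begin{prop}\label{prop:gamma}
Put $\g=\Lie(G)$. There is an injective homomorphism $\gamma_G:\Gamma_{\g}\to G$, natural in $G$ and compatible with base change, with the following properties.
\begin{itemize}
\item[(1)] For every super-ideal $\fa\subset\n_T$, it maps the elements of $\Gamma_{\g}(T)$ which are trivial on $Z(\fa)$ onto the elements of $G(T)$ which are trivial on $Z(\fa)$.
\item[(2)] Every homomorphism $\Gamma_{\h}\to G$ equals $\gamma_G\circ\Gamma_{\psi}$ for a unique morphism $\psi:\h\to\g$, called its differential.
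\end{itemize}
\end{prop}
\begin{proof}
The algebra $\U(\g_T)$ acts on the structure sheaf of $T\times_SG$ by left-invariant operators. A group-like $u$ acts as an algebra automorphism. It thus gives an automorphism of $T\times_SG$ commuting with left translations, that is, the right translation by a point $\gamma_G(u)\in G(T)$. This defines a natural homomorphism.

Locally on $S$, choose coordinates $z_j$ on $G$ which vanish on the unit section. The points trivial on $Z(\fa)$ are those with coordinates in $\fa$. The coordinates of $\gamma_G(w(t))$ are
\[ \textstyle\sum_i t_i\,(b_iz_j)(1)+(\text{higher terms in }t), \]
and the matrix $((b_iz_j)(1))$ is invertible. Lemma \ref{lem:formal} gives (1) and the injectivity. Every element of $\Gamma_{\h}(T)$ is trivial on $Z(\n_T)$, so (2) follows from (1) and Lemma \ref{lem:Gamma}(2).
\end{proof}

Naturality under conjugation gives
\begin{equation}\label{eq:conj}
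g\,\gamma_G(u)\,g^{-1}=\gamma_G(\Ad(g)u),\qquad \Ad(\gamma_G(u))x=uxu^{-1}.
\end{equation}
The second formula follows from the first, applied to the group-likes $1+\epsilon x$, where $\epsilon^2=0$ and $\epsilon$ has the parity of $x$.

\subsection{Quotients}
A \emph{super Lie subgroup} of $G$ is a morphism $H\to G$ in $\ms{SLG}_S$ which is an embedding. The following is the classical slice argument \cite{S}; compare \cite{AHW} for $\Bbbk=\mathbb{R},\mathbb{C}$.

\begin{prop}\label{prop:quotient}
The quotient sheaf $G/H$ is a super-manifold over $S$, and $G\to G/H$ is a locally trivial principal $H$-bundle. We have $(G/H)_\circ=G_\circ/H_\circ$. If $H$ is normal, then $G/H\in\ms{SLG}_S$ and $\Lie(G/H)=\Lie(G)/\Lie(H)$.
\end{prop}
\begin{proof}
Fix $s\in|S|$; we may shrink $S$ around $s$. In a chart of $G$ centered on the unit section, take a coordinate subspace $C$ whose tangent space at $1_s$ is complementary, along the fiber, to that of $H$. By (F2), after shrinking $C$, the product $\mu:C\times_SH\to G$ is an open embedding on $C\times_SH'$ for some neighborhood $H'\subset H$ of the unit section. Choose an open $W\subset G$ with $W\cap H=H'$, and shrink $C$ so that $C^{-1}C\subset W$.

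Suppose that $ch=c'h'$ for $T$-points. Then $h'h^{-1}=c'^{-1}c$ lies in $H'$. From $\mu(c,1)=\mu(c',h'h^{-1})$ we get $c=c'$ and $h=h'$. So $\mu$ is a monomorphism. Right translation by local sections of $H$ shows that it is a local isomorphism everywhere. Hence it is an open embedding.

Every point of $G$ lies on a local section $g$. The open subspaces $gCH\simeq C\times_SH$ therefore cover $G$, and they give a covering of $G/H$ by open subsheaves isomorphic to $C$. All assertions follow from these charts.
\end{proof}

\section{The category equivalence $\ms{SLG}_S\approx\ms{HCP}_S$}\label{sec:equivalence}

In this section $S$ is any super-space with any frame, for example the canonical one.

\subsection{The pairs and the functor $\Phi$}
For a Lie super-algebra $\g$ over $S$ put
\[ \f=(\g/I\g)_0,\qquad N_{\g}(Y)=\Ker\big(\Gamma_{\g}(Y_S)\to\Gamma_{\g}(Y_\circ)\big). \]
Then $\f$ is a Lie algebra over $S_\circ$, and $\Gamma_{\g}(Y_\circ)=\Gamma_{\f}(Y_\circ)$. The normal subgroup $N_{\g}\subset\Gamma_{\g}^{\natural}$ consists of the $w(t)$ with entries in $I\cO_{Y_S}$.

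\begin{definition}\label{def:HCP}
A \emph{Harish-Chandra pair over} $S$ is a pair $(E,\g)$ of a sheaf of groups $E$ on spaces over $B$ and a Lie super-algebra $\g$ over $S$. It is equipped with an action $\Ad:E(Y)\to\Aut(\g_{Y_S})$, natural in $Y$, and a homomorphism $\iota:\Gamma_{\g}^{\natural}\to E$, which satisfy the following.
\begin{itemize}
\item[(P1)] $a\,\iota(u)\,a^{-1}=\iota(\Ad(a)u)$ and $\Ad(\iota(u))x=uxu^{-1}$.
\item[(P2)] There exist a Lie group $F$ over $S_\circ$, an identification $\Lie(F)=\f$, and an exact sequence of sheaves
\[ 1\longrightarrow N_{\g}\overset{\iota}{\longrightarrow}E\overset{\pi}{\longrightarrow}\big(Y\mapsto F(Y_\circ)\big)\longrightarrow1 \]
such that $\pi\iota(u)=\gamma_F(u|_{Y_\circ})$ for all $u\in\Gamma_{\g}^{\natural}(Y)$.
\end{itemize}
A \emph{morphism} is a pair of morphisms $E\to E'$ and $\g\to\g'$ compatible with $\Ad$ and $\iota$. The resulting category is $\ms{HCP}_S$.
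\end{definition}

By (P2) and the injectivity of $\gamma_F$, the map $\iota$ is injective on all of $\Gamma_{\g}^{\natural}$.

\begin{prop}\label{prop:Phi}
For $G\in\ms{SLG}_S$, the pair $\Phi(G)=(G^{\natural},\Lie(G))$, with the adjoint action and $\iota=\gamma_G^{\natural}$, is a Harish-Chandra pair. It is functorial in $G$.
\end{prop}
\begin{proof}
(P1) is \eqref{eq:conj}. For (P2) take $F=G_\circ$, whose Lie algebra is $\f$, and let $\pi$ be the restriction $G(Y_S)\to G(Y_\circ)=F(Y_\circ)$. It is locally surjective, since coordinates can be lifted locally. Its kernel is $\iota(N_{\g})$, by Proposition \ref{prop:gamma}(1) with $\fa=I\cO_{Y_S}$. The formula for $\pi\iota$ and the functoriality follow from the naturality of $\gamma$.
\end{proof}

\begin{theorem}\label{thm:main}
For every complete field $\Bbbk$ and every super-space $S$ over $\Bbbk$, with any frame, the functor $\Phi:\ms{SLG}_S\to\ms{HCP}_S$ is an equivalence.
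\end{theorem}

\subsection{The quasi-inverse}\label{subsec:Psi}
Let $(E,\g)\in\ms{HCP}_S$. Write $\Gamma=\Gamma_{\g}$ and $N=N_{\g}$, and fix $F$ and $\pi$ as in (P2).

For $T$ over $S$, the group $E(T^+)$ acts on $\g_T$, by $\Ad$ pulled back along $T\to(T^+)_S$. So it acts on $\Gamma(T)$. Form $E(T^+)\ltimes\Gamma(T)$, and write its elements as products $av$. By (P1), the elements
\[ \iota(u)\,\overline{u}^{\,-1},\qquad u\in\Gamma^{\natural}(T^+), \]
centralize $\Gamma(T)$, form a subgroup, and are permuted by conjugation with $E(T^+)$. So this subgroup is normal. Let $G=\Psi(E,\g)$ be the sheaf of groups associated with the quotient. It is functorial in the pair. We have $av=a'v'$ in $G(T)$ if and only if, locally on $T$,
\begin{equation}\label{eq:relation}
a'=a\,\iota(u)\quad\text{and}\quad v=\overline{u}\,v'\quad\text{for some }u\in\Gamma^{\natural}(T^+).
\end{equation}

\begin{prop}\label{prop:Psi}
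The sheaf $G$ is a super Lie group over $S$.
\end{prop}
\begin{proof}
By \eqref{eq:relation}, the continuous map $|T|\to|F|$ underlying $\pi(a)$ depends only on the class of $av$. An open set $V\subset F$ thus defines an open subsheaf $G_V\subset G$. It suffices to represent $G_V$ for small $V$.

We may suppose that $\g$ has a basis, of rank $m|n$, and that $V$ is an open subspace of $S_\circ\times\Bbbk^m$. Let $\tV\subset B\times\Bbbk^m$ be the open subspace with the same points, so that $\tV_\circ=V$. After shrinking $V$, there is $\sigma\in E(\tV)$ such that $\pi(\sigma)$ is the inclusion $V\to F$. For $y\in\tV(Y)$ write $\sigma(y)=y^*\sigma$. Note that $\tV_S(T)=\tV(T^+)$. We shall prove that
\begin{equation}\label{eq:chart}
\chi:\tV_S\times\Bbbk^{0|n}\to G_V,\qquad \chi(y,\xi)=\sigma(y)\,w(0,\xi),
\end{equation}
is an isomorphism of sheaves.

\medskip
\textbf{Step 1. Infinitesimal variation of $\sigma$.}\quad
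Let $\nu=p$ if $p>0$, and let $\nu\ge2$ be arbitrary if $p=0$. Put
\[ D=\tV\times\Spec\Bbbk[h_1,\dots,h_m]/(h_1^{\nu},\dots,h_m^{\nu}). \]
The ideal $(h)$ lies in $\n_D$. If $y$ denotes the tuple of coordinates of $\tV$, then $y$ and $y+h$ belong to $\tV(D)$. Put $a=\sigma(y)^{-1}\sigma(y+h)$.

The point $\pi(a)=y^{-1}(y+h)$ of $F(D_\circ)$ is trivial at $h=0$. By Proposition \ref{prop:gamma}(1) it equals $\gamma_F(w(t))$, where $t$ has entries in $(h)$. Lift $t$ locally to the ideal $(h)$ of $\cO_D$. Then $w(t,0)$ is a section of $\Gamma^{\natural}$, and $\iota(w(t,0))^{-1}a$ lies in $\Ker\pi=\iota(N)$. Since $\iota$ is injective, there is therefore a unique $\delta\in\Gamma^{\natural}(D)$ with
\begin{equation}\label{eq:delta}
\sigma(y+h)=\sigma(y)\,\iota(\delta(y,h)).
\end{equation}

By uniqueness, $\delta(y,0)=1$, and the elements for different $\nu$ are compatible. So the coordinates of $\delta$ are given by power series in $h$ without constant term, whose coefficients are functions on $\tV_S$. By specialization, \eqref{eq:delta} holds for all $y\in\tV(Y)$ and $h\in\n_Y^{m|0}$.

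Write the linear part of these series as $(Mh,M'h)$, where $M$ is an $m\times m$ matrix with even entries. Modulo $I$ we have $\gamma_F(\delta(y,h))=y^{-1}(y+h)$. Both $\gamma_F$ and left translation have invertible linear part. Hence $M$ is invertible modulo $I$, and so it is invertible.

\medskip
\textbf{Step 2. A factorization of $\Gamma$.}\quad
For $y\in\tV(T^+)$ consider
\[ \kappa_y:\n_T^{m|n}\to\Gamma(T),\qquad \kappa_y(h,\xi)=\overline{\delta(y,h)}\;w(0,\xi). \]
By Lemma \ref{lem:Gamma}(1), this map is given in coordinates by power series with zero constant term and linear part $(Mh,\,M'h+\xi)$. So $\kappa_y$ is bijective, by Lemma \ref{lem:formal}. By \eqref{eq:delta} we have, in $G(T)$,
\begin{equation}\label{eq:kappa}
\sigma(y)\,\kappa_y(h,\xi)=\chi(y+h,\xi).
\end{equation}

\medskip
\textbf{Step 3. Surjectivity of $\chi$.}\quad
Let $av$ represent a section of $G_V$. Lift $\pi(a)\in V((T^+)_\circ)$ locally to $y\in\tV(T^+)$. Then $a=\sigma(y)\iota(u)$ with $u\in N(T^+)$, so $av=\sigma(y)\,\overline{u}v$ in $G$. By Step 2 and \eqref{eq:kappa}, this lies in the image of $\chi$.

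\medskip
\textbf{Step 4. Injectivity of $\chi$.}\quad
Suppose that $\chi(y,\xi)=\chi(y',\xi')$. By \eqref{eq:relation}, locally
\[ \sigma(y')=\sigma(y)\,\iota(u),\qquad w(0,\xi)=\overline{u}\,w(0,\xi'). \]
The second equation shows that $u$ is trivial on $T_\circ$. Apply $\pi$ to the first equation and pull back to $T_\circ$. By (P2) we get $y'=y$ on $T_\circ$. So $h=y'-y$ has entries in $I\cO_T+J_T\subset\n_T$. Now \eqref{eq:delta} gives $u=\delta(y,h)$, and the second equation reads $\kappa_y(0,\xi)=\kappa_y(h,\xi')$. By Step 2, $h=0$ and $\xi=\xi'$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove $\Phi\Psi\simeq\mathrm{id}$, keeping the notation above.

Locally on $S$, choose $V$ containing the unit section of $F$, and lift that section to $y_1\in\tV(B)$. Since $\pi(\sigma(y_1))=1$, we may replace $\sigma$ by $\sigma(y_1)^{-1}\sigma$, and so assume $\sigma(y_1)=1$. Then \eqref{eq:kappa} reads $\kappa_{y_1}(h,\xi)=\chi(y_1+h,\xi)$, and $\chi(y_1,0)=1$. Hence the canonical homomorphism $\Gamma(T)\to G(T)$ is a bijection onto the points which are trivial on $Z(\n_T)$. By Proposition \ref{prop:gamma} and Lemma \ref{lem:Gamma}(2), its differential is an isomorphism $\g\simeq\Lie(G)$. Under this identification the homomorphism is $\gamma_G$.

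Pull-back along $(Y_S)^+\to Y$ gives a homomorphism
\[ \eta:E(Y)\to E((Y_S)^+)\to G(Y_S)=G^{\natural}(Y). \]
It is compatible with $\Ad$, by the definition of the semi-direct product. The composite $Y_S\to((Y_S)^+)_S\to Y_S$ is the identity, so \eqref{eq:relation} gives $\eta\iota=\gamma_G^{\natural}$. Thus $\eta$ is a map between the sequences (P2) for $E$ and for $G^{\natural}$, and it is the identity on $N$. The induced map $F(Y_\circ)\to G_\circ(Y_\circ)$ preserves the underlying maps to $|F|$. Over each $V$ it is $y\mapsto\chi(y,0)$, which is an isomorphism $V\simeq(G_V)_\circ$. So $\eta$ is an isomorphism. Both isomorphisms are natural in the pair.

Next let $G\in\ms{SLG}_S$. By \eqref{eq:conj} and \eqref{eq:relation}, the formula $av\mapsto\overline{a}\,\gamma_G(v)$ defines a natural homomorphism $\Psi\Phi(G)\to G$. The charts \eqref{eq:chart} show that it is bijective on points. It induces the identity of $\Lie(G)$, so by translation all its tangent maps along the fibers are bijective. By (F2) it is an isomorphism.
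\end{proof}

\section{The pairs for a flat frame}\label{sec:flat}

Assume now that the frame is flat, and identify $S_\circ$ with $B$. We show that the pairs can be expressed through ordinary Lie groups and their Lie algebras.

Let $\g$ be a Lie super-algebra over $S$. Then $\g$ is a vector bundle over $B$, and $\g_0$ is a Lie algebra over $B$. It has the ideal $\fr=(I\g)_0$, with quotient $\f$. The coordinates $t$ identify $N_{\g}$, locally on $B$, with the total space of $\fr$. So $N_{\g}$ is a Lie group over $B$ whose fibers are affine spaces.

The algebra map $\U(\g_0)\to\U(\g)$, where the first envelope is taken over $\cO_B$, induces a homomorphism
\[ c:\Gamma_{\g_0}\to\Gamma_{\g}^{\natural}. \]
It commutes with automorphisms of $\g$, also after base change. Its composite with the restriction $\Gamma_{\g}^{\natural}\to\Gamma_{\f}$ is induced by $\g_0\to\f$. A basis of $\g_0$ extending one of $\fr$ shows that this composite is surjective with kernel $\Gamma_{\fr}$. Hence, as sheaves,
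\begin{equation}\label{eq:generate}
\Gamma_{\g}^{\natural}=N_{\g}\cdot c(\Gamma_{\g_0}),\qquad c^{-1}(N_{\g})=\Gamma_{\fr}.
\end{equation}
For $x=\sum x_ib_i\in\fr$ and $\epsilon^2=0$ we have $c(1+\epsilon x)=w(\epsilon x_1,\dots,\epsilon x_{m+n})$. So the differential of $c:\Gamma_{\fr}\to N_{\g}$ is an isomorphism. We use it to identify $\Lie(N_{\g})=\fr$, and then $c|_{\Gamma_{\fr}}=\gamma_{N_{\g}}$.

\begin{theorem}\label{thm:flat}
For a flat frame, $G\mapsto(G^{\natural},\Lie(G))$ is an equivalence from $\ms{SLG}_S$ to the category of the following data:
\begin{itemize}
\item a Lie group $E$ over $B$, a Lie super-algebra $\g$ over $S$, and an analytic action $\Ad$ of $E$ on $\g$ by $\cO_S$-linear automorphisms;
\item an isomorphism $\lambda:\g_0\to\Lie(E)$ of Lie algebras over $B$ (restricted, if $p>0$);
\item an embedding $j:N_{\g}\to E$ of Lie groups over $B$.
\end{itemize}
They are required to satisfy:
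\begin{itemize}
\item[(L1)] $\lambda$ and $j$ are $E$-equivariant;
\item[(L2)] the differential of $\Ad$ is $\ad\circ\lambda^{-1}$, and $\Ad(j(u))x=uxu^{-1}$;
\item[(L3)] $\Lie(j)=\lambda|_{\fr}$.
\end{itemize}
Morphisms are pairs of morphisms compatible with $\Ad$, $\lambda$ and $j$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:main} it suffices to identify these data with the objects of $\ms{HCP}_S$.

Let $(E,\g)\in\ms{HCP}_S$. We may assume that it is $\Phi(G)$, so $E$ is a Lie group over $B$ by Lemma \ref{lem:weil}. Put $j=\iota|_{N_{\g}}$. This is an embedding, being the base change along $\pi$ of the unit section of $F$. Let $\lambda$ be the differential of $\iota c$. A section of $\Lie(E)$ is a point of $G$ over $S\times\Spec\Bbbk[\epsilon]/(\epsilon^2)$ which is trivial at $\epsilon=0$. By Proposition \ref{prop:gamma}(1) it is $\gamma_G(1+\epsilon x)$ for a unique $x\in\g_0$. So $\lambda$ is an isomorphism. Conditions (L1) and (L2) follow from (P1), and (L3) follows from $c|_{\Gamma_{\fr}}=\gamma_{N_{\g}}$.

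Conversely, let the data be given, and put $\zeta=\gamma_E\circ\Gamma_{\lambda}:\Gamma_{\g_0}\to E$. The maps sending $v$ to $\Ad(\zeta(v))$ and to conjugation by $c(v)$ are homomorphisms from $\Gamma_{\g_0}$ to the general linear group of the vector bundle $\g$ over $B$. By (L2) both have differential $\ad$. So they coincide, by Proposition \ref{prop:gamma}(2). With (L1) this gives
\[ \zeta(v)\,j(u)\,\zeta(v)^{-1}=j\big(c(v)\,u\,c(v)^{-1}\big). \]
Thus $(u,v)\mapsto j(u)\zeta(v)$ is a homomorphism $N_{\g}\rtimes\Gamma_{\g_0}\to E$. By (L3), $jc=\zeta$ on $\Gamma_{\fr}$. By \eqref{eq:generate} the homomorphism therefore descends to
\[ \iota:\Gamma_{\g}^{\natural}\to E,\qquad \iota(u\,c(v))=j(u)\,\zeta(v). \]

Condition (P1) holds on each of the two factors, by (L1), (L2) and the coincidence just proved. So it holds everywhere. By Proposition \ref{prop:quotient}, $F=E/j(N_{\g})$ is a Lie group over $B$ with $\Lie(F)=\g_0/\fr=\f$. The naturality of $\gamma$ for $E\to F$ gives the formula in (P2).

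By \eqref{eq:generate}, $\iota$ is determined by $j$ and $\iota c$, and hence by $j$ and $\lambda$. So the two constructions are mutually inverse, and they give the same morphisms.
\end{proof}

\begin{rem}\label{rem:point}
(1) If $S$ is a point, then $N_{\g}=1$, and $j$ disappears. For $p\ne2$ we get the pairs of \cite[Definition 6.1]{HMT}, by retaining $E$, the module $\g_1$ and the bracket on $\g_1$. Indeed, the Jacobi identity for three odd elements is recovered by polarizing $[v,[v,v]]=0$, and the $p$-operation is that of $\Lie(E)$. So Theorem \ref{thm:flat} contains \cite[Theorem 6.3]{HMT}.

(2) If $\Bbbk=\mathbb{R}$ or $\mathbb{C}$ and $B$ is a manifold, then $\lambda$ determines $j$, since the fibers of $N_{\g}$ are connected. This fails when $\Bbbk$ is non-archimedean, with valuation ring $\mathfrak{o}$. Take $S=\Bbbk^{0|1}$ and the constant group with fiber $(\Bbbk/\mathfrak{o})\times\Bbbk^{0|1}$. Then $E=(\Bbbk/\mathfrak{o})\times\Bbbk$. Its automorphism $(a,x)\mapsto(a+x,x)$ preserves $\lambda$ and $\Ad$, but not $j$.
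\end{rem}

\section{Consequences of the equivalence}\label{sec:consequences}

\subsection{When the classical pairs suffice}
Let $S=\Spec A$, where $A$ is a Weil super-algebra with maximal ideal $\m$. The \emph{body} of $G\in\ms{SLG}_S$ is the Lie group $F=G(\Bbbk)$. An \emph{even part} of $G$ is a morphism $F\times S\to G$ in $\ms{SLG}_S$ inducing the identity on bodies. Equivalently, it is a splitting of the morphism of Lie groups $G(A)\to F$.

In the situation of Example \ref{ex:frames}(3), an even part gives $E=N_{\g}\rtimes F$. The pair then takes the classical form: it is determined by $F$, its action on $\g$, and the inclusion $\Lie(F)\to\g_0$.

\begin{example}\label{ex:heis}
Let $A=\wedge(\theta_1,\dots,\theta_r)$ with $r\ge1$. Let $L$ be $\Bbbk^{1|0}$ for even $r$, and $\Bbbk^{0|1}$ for odd $r$. Give $G=S\times\mathbb{Z}^2\times L$ the product
\[ (a,b,z)(a',b',z')=(a+a',\,b+b',\,z+z'+\theta_1\cdots\theta_r\,ab'). \]
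Its body, its Lie super-algebra, its adjoint action and its restriction to any proper closed subspace of $S$ are those of the direct product. Yet no lifts of the two generators of $\mathbb{Z}^2$ commute. So $G$ has no even part, and $G(A)$ cannot be replaced in Theorem \ref{thm:flat} by the points in a proper quotient of $A$.
\end{example}

By an \emph{extension} of $F$ by a finite-dimensional analytic $F$-module $V$ we mean a surjective submersion of Lie groups $E\to F$ with kernel $V$, which induces the given action on $V$.

\begin{theorem}\label{thm:even}
For a Lie group $F$ over a complete field, the following are equivalent:
\begin{itemize}
\item[(a)] for every Weil super-algebra $A$, every super Lie group over $\Spec A$ with body $F$ has an even part;
\item[(b)] this holds for the single algebra $A=\wedge(\theta)$;
\item[(c)] every extension of $F$ by a finite-dimensional module splits.
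\end{itemize}
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b) is trivial.

(c) $\Rightarrow$ (a). Put $\g=\Lie(G)$. By Lemma \ref{lem:weil} and its charts, $G(A/\m^{r+1})\to G(A/\m^r)$ is a surjective submersion of Lie groups for $r\ge1$. By Proposition \ref{prop:gamma}(1), its kernel is the $F$-module $(\m^r/\m^{r+1}\otimes\g/\m\g)_0$. Given a morphism $F\to G(A/\m^r)$, pull this extension back to $F$ and split it. In this way the identity of $F$ lifts, step by step, to $F\to G(A)$.

(b) $\Rightarrow$ (c). Let $E$ be an extension of $F$ by $V$. We realize $E\to F$ as $G(A)\to G(\Bbbk)$. Let $V'$ be a purely odd copy of $V$, with elements $v'$. Make $\Lie(E)\oplus V'$ a Lie super-algebra over $\Bbbk$ by $[x,v']=(xv)'$ and $[V',V']=0$, and by $(v')^{[2]}=0$ if $p=2$. The group $E$ acts on it. Regard $V$ as an ideal of $\Lie(E)$, and put
\[ \g=\big(A\otimes(\Lie(E)\oplus V')\big)\big/\textstyle\sum_{v\in V}A\,(v-\theta v'). \]
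The denominator is an $E$-stable free direct summand. It is an ideal, since $V$ acts trivially on $V'$. If $p>0$ the $p$-operation vanishes on it, since $V$ is a vector group. So $\g$ is a Lie super-algebra over $A$ with an action of $E$.

We have $\g_0=\Lie(E)$ and $\fr=\theta V'=V$. Further, $N_{\g}=1+V$ is the vector group $V$. Let $j$ be its inclusion into $E$. Both $\Ad(j(1+v))$ and conjugation by $1+v$ send $x\in\g$ to $x+[v,x]$. The other parts of (L1)--(L3) hold by construction. Theorem \ref{thm:flat} now gives $G$ with $G(A)=E$ and body $E/V=F$. An even part of $G$ splits $E$.
\end{proof}

\begin{corollary}\label{cor:radical}
Let $F$ be a simply connected real or complex Lie group, or a compact Lie group over $\mathbb{Q}_{\ell}$. The conditions of Theorem \ref{thm:even} hold if and only if the radical of $\Lie(F)$ has dimension at most $1$.
\end{corollary}
\begin{proof}
Put $\f=\Lie(F)$. The radical of $\f$ has dimension at most $1$ if and only if
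\begin{equation}\label{eq:H2}
H^2(\f,V)=0\quad\text{for every finite-dimensional $\f$-module $V$.}
\end{equation}
Here ``if'' is Zusmanovich's converse of the second Whitehead lemma \cite[Theorem 0.2]{Z}. The ``only if'' follows from the Whitehead lemmas and the Hochschild--Serre spectral sequence for the radical. It remains to compare \eqref{eq:H2} with (c).

Let $F$ be simply connected. Then modules, extensions and splittings for $F$ correspond to those for $\f$, by Lie's theorems. For extensions one uses $\pi_1(F)=\pi_2(F)=0$ to see that the kernel of the integrated extension is the vector group $V$.

Let $F$ be compact over $\mathbb{Q}_{\ell}$. Every extension has an analytic section, so extensions are classified by the analytic cohomology $H^2(F,V)$. By Lazard \cite[V.2.3.10, V.2.4.10]{L} this is $H^2(\f,V)^F$. So \eqref{eq:H2} implies (c). Conversely, suppose that $H^2(\f,V)\ne0$. Integrate $V$ to an open subgroup $U\subset F$, chosen so small that it acts trivially on $H^2(\f,V)$. Then $\Ind_U^FV$ is finite-dimensional, and $H^2(\f,\Ind_U^FV)=\Ind_U^FH^2(\f,V)$ has non-zero invariants. So (c) fails.
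\end{proof}

\subsection{Lie's theorems in families}
Let $\Bbbk=\mathbb{R}$ or $\mathbb{C}$, and let $B$ be a manifold. We use two classical facts.
\begin{itemize}
\item Every Lie algebra over $B$ comes from a Lie group over $B$ with simply connected fibers \cite{DL}. This group need not be Hausdorff; see also \cite{Cop}.
\item If a Lie group $E$ over $B$ has simply connected fibers, every morphism $\Lie(E)\to\Lie(E')$ comes from a unique morphism $E\to E'$.
\end{itemize}
For the second fact see \cite{MM}; the smooth morphism obtained there is analytic, since it commutes with the exponential maps. For the passage from real to complex groups see also \cite{LSX}.

\begin{theorem}\label{thm:Lie}
Let $S$ be a super-manifold over $\mathbb{R}$ or $\mathbb{C}$.
\begin{itemize}
\item[(1)] If $G,G'\in\ms{SLG}_S$ and $G$ has simply connected fibers, every morphism $\Lie(G)\to\Lie(G')$ comes from a unique morphism $G\to G'$.
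\item[(2)] Every Lie super-algebra over $S$ is isomorphic to $\Lie(G)$ for some $G\in\ms{SLG}_S$ with simply connected fibers.
\end{itemize}
\end{theorem}
\begin{proof}
By the uniqueness in (1), local solutions glue in both parts. So we may assume that $S$ has a flat frame with $B=S_{\red}$, and use Theorem \ref{thm:flat}. Since $B$ is a manifold, identities between morphisms of manifolds over $B$ can be checked fiber by fiber.

(1) The fibers of $G^{\natural}$ are simply connected, being extensions of those of $G_\circ$ by affine spaces. So the even component of the given morphism integrates uniquely to $G^{\natural}\to G'^{\natural}$. Compatibility with $\Ad$ and $j$ holds on Lie algebras, and hence on the connected fibers.

(2) Given $\g$, let $E$ and $F$ be the Lie groups over $B$ with simply connected fibers which integrate $\g_0$ and $\f$. The induced morphism $E\to F$ is a surjective submersion. Its kernel $K$ is a Lie subgroup of $E$ with Lie algebra $\fr$. The fibers of $K$ are connected and simply connected, since $\pi_1(F_b)=\pi_2(F_b)=0$. So the identity of $\fr$ integrates to an isomorphism $j:N_{\g}\to K$.

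The representation $\ad$ of $\g_0$ on the vector bundle $\g$ integrates to a representation $\Ad$ of $E$. It is by $\cO_S$-linear automorphisms of $\g$, and (L1)--(L3) hold, because the corresponding statements hold on Lie algebras and all fibers are connected. The resulting $G$ has $G_\circ=F$, so its fibers are simply connected.
\end{proof}

\section{Trivializations of $G\to G/H$}\label{sec:quotient}

Let $H$ be a super Lie subgroup of $G\in\ms{SLG}_S$, and let $\Pi:G\to Q=G/H$ be the quotient. Let $U\subset Q_\circ$ be open, and let $Q_U\subset Q$ be the open subspace with the same points. A trivialization of $G_\circ\to Q_\circ$ over $U$ is the same as a section $s:U\to G_\circ$. We say that $s$ \emph{lifts} if it extends to a section $Q_U\to G$ of $\Pi$.

\begin{theorem}\label{thm:lift}
\begin{itemize}
\item[(1)] If $\Bbbk$ is non-archimedean and $U$ is paracompact Hausdorff, then $s$ lifts, for every base $S$.
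\item[(2)] Let $\Bbbk$ be arbitrary and the frame flat. Suppose that odd sections $v_1,\dots,v_r$ of $\Lie(G)$ give, modulo $I$, a basis of the odd part of $\Lie(G)/\Lie(H)$; such sections exist locally on $S$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $s$ factors through $G^{\natural}\to G_\circ$;
\item[(b)] $s$ lifts, and the identity of $U$ extends to an isomorphism $U_S\times\Bbbk^{0|r}\simeq Q_U$ over $S$.
\end{itemize}
\end{itemize}
\end{theorem}

When $S$ is a point we have $G^{\natural}=G_\circ$, so (a) always holds, and (b) is the lifting property of \cite[Theorem 7.3]{HMT}.

\begin{proof}
(1) Locally $s$ lifts. Indeed, it differs from the restriction of a local section of $\Pi$ by a morphism to $H$, and that morphism extends locally by (F1). It therefore suffices to refine any open covering of $U$ to a disjoint one.

Take a locally finite refinement $(U_i)$ by subsets of charts, so that each $U_i$ carries an ultrametric $d$. Choose a closed covering $(C_i)$ and open sets $W_i$ with $C_i\subset W_i\subset\overline{W_i}\subset U_i$. The set of $x\in U_i$ with $d(x,C_i)<d(x,U_i\setminus W_i)$ is open and closed in $U_i$, and lies between $C_i$ and $W_i$. So it is open and closed in $U$. These sets form a locally finite covering. Well-order them, and remove from each one its predecessors.

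(2) A factorization as in (a) is the same as a morphism $\widetilde{s}:U_S\to G$ over $S$ extending $s$. So (b) implies (a), by restricting the lift to $U_S\times\{0\}$. Given $\widetilde{s}$, define
\[ \tau:U_S\times\Bbbk^{0|r}\to G,\qquad \tau(u,\xi)=\widetilde{s}(u)\,\gamma_G\big((1+\xi_1v_1)\cdots(1+\xi_rv_r)\big). \]
Then $\Pi\tau$ extends the identity of $U$. So it is bijective on points, and on the even tangent spaces along the fibers. It is bijective on the odd ones by the choice of the $v_i$. By (F2), $\Pi\tau$ is an isomorphism onto $Q_U$, and $\tau\circ(\Pi\tau)^{-1}$ lifts $s$.
\end{proof}

\begin{example}\label{ex:elliptic}
Let $\Bbbk=\mathbb{C}$ and $S=\mathbb{C}^{0|1}$, with coordinate $\theta$. Let $G$ be the quotient of the additive group $S\times\mathbb{C}^{1|1}$ by the lattice generated by the sections $(1,0)$ and $(i,\theta)$. Let $H=S\times\mathbb{C}^{0|1}$. Then $G_\circ=Q_\circ$ is the elliptic curve $\mathbb{C}/(\mathbb{Z}+i\mathbb{Z})$, and $s=\mathrm{id}$ is a section.

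A lift would have the form $z\mapsto(z,\theta f(z))$, where $f$ is entire, $f(z+1)=f(z)$ and $f(z+i)=f(z)+1$. Then $f'$ is doubly periodic, hence constant. The first equation makes it zero, which contradicts the second. So over $\mathbb{C}$ one odd parameter is enough to destroy the unconditional lifting property.
\end{example}

\end{document}
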